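# A short proof of low-regularity well-posedness for the cubic biharmonic Schrödinger equation on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capistrano-Filho, Cavalcante and Gallego proved that the cubic biharmonic Schrödinger equation on the half-line, with Dirichlet–Neumann boundary data, is locally well-posed in $H^s$ for $0\le s<1/2$. We give a short, self-contained proof of their full theorem, including the time traces, the Bourgain-space regularity and the analytic dependence on the data. The linear estimates come from one elementary integral and the decay of the free kernel. The nonlinear estimate is the product rule and Hölder's inequality. We also prove uniqueness among weak solutions, which is unconditional when $s\ge1/6$.

## 1. Introduction

### 1.1. The theorem

We consider
$$
\begin{cases}
iu_t-u_{xxxx}+\lambda|u|^2u=0, & 0<t<T,\ x>0,\\
u(0,x)=u_0(x),\quad u(t,0)=f_0(t),\quad u_x(t,0)=f_1(t).
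\end{cases}\tag{1}
$$

**Spaces.** Write $\mathbb R_+=(0,\infty)$ and $\langle a\rangle=(1+a^2)^{1/2}$. A hat denotes the Fourier transform in one variable, and a tilde the transform in $(t,x)$. The indices $j,l$ always lie in $\{0,1\}$. Put
$$
\sigma_j(s)=\frac{2s+3-2j}{8},\qquad\text{so that } 0<\sigma_j(s)<\tfrac12 \text{ when } |s|<\tfrac12 .
$$
The data $d=(u_0,f_0,f_1)$ belong to
$$D^s=H^s(\mathbb R_+)\times H^{\sigma_0(s)}(\mathbb R_+)\times H^{\sigma_1(s)}(\mathbb R_+).$$
The Bourgain space $X^{s,b}$ has norm $\|\langle\xi\rangle^s\langle\tau+\xi^4\rangle^b\,\widetilde v\|_{L^2(\mathbb R^2)}$. Let $Z^{s,b}$ be the Banach space of those $v\in X^{s,b}$ for which
$$
v\in C_b(\mathbb R_t;H^s(\mathbb R_x)),\qquad \partial_x^jv\in C_b(\mathbb R_x;H^{\sigma_j(s)}(\mathbb R_t))\quad(j=0,1).
$$
Here $C_b$ means bounded and continuous. Spaces on subdomains are defined by restriction.

**Solutions.** Let $F\in L^1((0,T)\times\mathbb R_+)$. We say that $u\in C([0,T];L^2(\mathbb R_+))$ *solves $u_t+iu_{xxxx}=F$ with data $d$* if $U(t)=\int_0^tu$ satisfies, for all $t\in[0,T]$,
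$$
u(t)-u_0+iU_{xxxx}(t)=\int_0^tF\quad\text{in }\mathcal D'(\mathbb R_+),\qquad\quad \partial_x^jU(t,0)=\int_0^tf_j .\tag{2}
$$
The first identity says exactly that the equation holds in distributions and that $u(0)=u_0$. It implies $U(t)\in C^3[0,\infty)$, so the second identity makes sense. The second holds in particular when the boundary values are attained in the usual sense, namely $\partial_x^ju(\cdot,x)\to f_j$ in $L^2(0,T)$ as $x\downarrow0$. A solution of (1) is a solution with $F=i\lambda|u|^2u$.

**Theorem.** *Let $0\le s<1/2$, $\lambda\in\mathbb C$ and $R>0$. Put $T=c_s(1+|\lambda|R^2)^{-6}$, where $c_s\in(0,1]$ is a sufficiently small constant.*

1. *For each $d\in D^s$ with $\|d\|_{D^s}<R$, problem (1) has a solution on $[0,T]$. It is the restriction of a function $u$ that lies in $Z^{s,b}$ for every $b<1/2$.*
2. *The map $d\mapsto u$ is real analytic from this ball into each of these spaces $Z^{s,b}$, and hence into $C([0,T];H^s(\mathbb R_+))$.*
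3. *For $0<T'\le1$, problem (1) has at most one solution in $L^6(0,T';L^3(\mathbb R_+))$. This class contains every solution in $X^{s,b}((0,T')\times\mathbb R_+)$ with $b>1/8$. If $s\ge1/6$, it contains every solution in $C([0,T'];H^s(\mathbb R_+))$.*

This contains Theorem 1.1 of [CCG]. That theorem asserts existence and uniqueness in the restriction of $Z^{s,b}$ for some $b<1/2$, and analytic dependence. Since the equation contains $\bar u$, analyticity is understood over $\mathbb R$.

### 1.2. Previous proofs

*Boundary forcing.* The proof in [CCG] follows Colliander–Kenig [CK] and Holmer [H]. It builds an analytic family of boundary forcing operators from Riemann–Liouville integrals and finds their traces through the Mellin transform of an oscillatory integral. It then inverts a matrix whose determinant is computed by software. Three kinds of estimates are proved for each of the free, Duhamel and boundary operators, and a trilinear $X^{s,b}$ estimate is quoted. The uniqueness proved there is that of the fixed point of the resulting integral equation.

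*Boundary Strichartz estimates.* Özsarı and Yolcu [OY] obtain existence and uniqueness for $0\le s<1/2$ in a Strichartz class, for general power nonlinearities. They derive the Fokas representation formula, split its boundary part into eight integrals, and prove Sobolev and oscillatory-integral estimates on it. Özsarı, Alkan and Kalimeris [OAK] prove such boundary estimates, contour by contour, for mixed dispersion.

*Lower regularity.* Compaan–Tzirakis [CT] and Himonas–Yan [HY] reach $s>-1/2$; for these two papers I rely on the account in [XL]. Xie and Li [XL] reach $s=-1/2$. These works rest on trilinear estimates in Bourgain spaces, in addition to a linear theory on the half-line. Negative $s$ is not treated here.

### 1.3. What is new

The main contribution is the proof, which makes four simplifications.

* We conjugate by $e^{-t}$. The linear operator then has symbol $1+i(\tau+\xi^4)$, whose modulus is exactly the Bourgain weight. The Duhamel estimate becomes an identity, and there are no singular frequencies to separate.
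* The Green function of this operator is even in $x$, and its derivative is odd. The first carries the Dirichlet datum and the second the Neumann datum. There is no matrix to invert and no contour to deform.
* One integral (Lemma 1) gives the time traces of the free and Duhamel terms. It also gives both the $X^{s,b}$ bound and the $C_tH^s$ bound for the boundary term.
* All three terms inherit their Strichartz bound from one embedding. We need neither oscillatory-integral estimates for the boundary operator nor any frequency analysis of the nonlinearity.

Part 3 of the theorem also strengthens the uniqueness in [CCG], since it does not refer to any extension or integral equation.

Several ingredients are borrowed. Forcing at $x=0$, and the use of a sharp time cutoff in the fixed-time estimate, come from [CK, H]. Exponential weights in time are classical for boundary problems [K]. Lemma 2(a) is a form of the local smoothing estimate of [KPV], and Lemma 2(b) is a $TT^*$ argument as in [GV]. No result from these papers is assumed.

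## 2. Standard tools

Besides Plancherel's theorem and the usual inequalities, we use the following facts.

**(A) Van der Corput's lemma** [S, Ch. VIII, §1.2]. If $\varphi$ is real and smooth and $|\varphi^{(4)}|\ge r>0$ on a bounded interval $I$, then $|\int_Ie^{i\varphi}|\le Cr^{-1/4}$ with $C$ absolute. Let $S(t)$ be the Fourier multiplier $e^{-it\xi^4}$. Taking $\varphi(\xi)=x\xi-r\xi^4$ gives
$$\|S(r)\phi\|_{L^\infty}\lesssim r^{-1/4}\|\phi\|_{L^1}\qquad(r>0).$$

**(B) Smooth cutoffs.** Multiplication by a function in $C_c^\infty(\mathbb R_t)$ is bounded on $H^\sigma(\mathbb R_t)$ and on $X^{s,b}$, hence on $Z^{s,b}$. This follows from $\langle\mu+\nu\rangle^b\lesssim\langle\mu\rangle^b\langle\nu\rangle^{|b|}$ and Young's inequality.

**(C) Products and sharp cutoffs.** Let $\mathbf 1_+$ be the indicator function of $\mathbb R_+$. For $0\le\sigma<1/2$,
$$
\|h_1h_2h_3\|_{H^\sigma}\lesssim\sum_{n=1}^3\|h_n\|_{H^\sigma}\prod_{n'\ne n}\|h_{n'}\|_{L^\infty},\qquad\quad \|\mathbf 1_+h\|_{H^\sigma}\lesssim\|h\|_{H^\sigma}.
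$$
We recall the proofs. The case $\sigma=0$ is clear. For $\sigma>0$,
$$
\|h\|_{H^\sigma}^2\simeq\|h\|_{L^2}^2+[h]^2,\qquad [h]^2=\iint\frac{|h(t)-h(y)|^2}{|t-y|^{1+2\sigma}}\,dt\,dy,
$$
and the first bound follows by telescoping the difference of products.

For the second, take $h\in C_c^\infty(\mathbb R)$ and put $J=\int_0^\infty t^{-2\sigma}|h|^2\,dt<\infty$. Then $[\mathbf 1_+h]^2\le[h]^2+J/\sigma$. Average the inequality $|h(t)|^2\le2|h(t)-h(y)|^2+2|h(y)|^2$ over $y\in(Kt,2Kt)$, and integrate against $t^{-2\sigma}dt$. This gives $J\le C_K[h]^2+2K^{2\sigma-1}J$. Taking $K$ large yields $J\lesssim[h]^2$.

By (C), we may and do extend $u_0,f_0,f_1$ by zero to $\mathbb R$.

**(D) The analytic implicit function theorem** [D, §15]. Let $\Phi(d,u)$ be an analytic map between real Banach spaces. Near a zero of $\Phi$ at which $\partial_u\Phi$ is invertible, the zero set is the graph of an analytic map $d\mapsto u$.

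## 3. Estimates on the whole line

Let
$$
P=1+\partial_t+i\partial_x^4,\qquad\text{with symbol}\quad m=1+i(\tau+\xi^4).
$$
Then $(\partial_t+i\partial_x^4)(e^tv)=e^tPv$. Since $|m|=\langle\tau+\xi^4\rangle$, the multiplier $P^{-1}$ is an isometry from $X^{s,b-1}$ onto $X^{s,b}$.

For $\alpha>0$, Euler's integral $\Gamma(\alpha)(1+i\mu)^{-\alpha}=\int_0^\infty r^{\alpha-1}e^{-r}e^{-ir\mu}\,dr$ gives
$$
P^{-\alpha}F(t)=\frac1{\Gamma(\alpha)}\int_0^\infty r^{\alpha-1}e^{-r}\,S(r)F(t-r)\,dr .\tag{3}
$$
The integral converges in any $X^{s,b}$ that contains $F$. Hence $P^{-\alpha}$ is *causal*: it preserves the property of vanishing for $t<0$. By the same formula without $S(r)$, so is $(1+\partial_t)^{-\alpha}$.

The damped free wave $E\phi(t)=e^{-|t|}S(t)\phi$ satisfies $PE\phi=0$ for $t>0$. Its Fourier transform is $2|m|^{-2}\widehat\phi(\xi)$, so
$$
\|E\phi\|_{X^{s,3/4}}=C\|\phi\|_{H^s}\qquad(s\in\mathbb R).\tag{4}
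$$

**Lemma 1.** *If $|s|<1/2$ and $\beta>1$, then*
$$
\int_{\mathbb R}\langle\xi\rangle^{2j-2s}\,|m|^{-\beta}\,d\xi\lesssim\langle\tau\rangle^{-2\sigma_j(s)} .
$$

*Proof.* Put $a=2j-2s\in(-1,3)$ and $N=\langle\tau\rangle^{1/4}\ge1$. The right side equals $N^{a-3}$.

Where $|\xi|\le N/2$, we have $|m|^\beta\ge|m|\ge\langle\tau\rangle-\xi^4\ge N^4/2$. This region contributes $O(N^{a+1}N^{-4})$.

Where $|\xi|>N/2$, we have $\langle\xi\rangle^a\lesssim N^{a-3}|\xi|^3$. The substitution $\mu=\tau+\xi^4$ gives $\int|\xi|^3|m|^{-\beta}d\xi\le\frac12\int\langle\mu\rangle^{-\beta}d\mu<\infty$. ∎

**Lemma 2.**

(a) *If $|s|<1/2$, then $\|v\|_{Z^{s,3/4}}\lesssim\|v\|_{X^{s,3/4}}$ for all $v\in X^{s,3/4}$.*

(b) *If $q\ge2$ and $\frac58-\frac1q<b<\frac12$, then $L^{q'}_tL^1_x\subset X^{0,-b}$ and $X^{0,b}\subset L^q_tL^\infty_x$, continuously.*

We use (b) with $q=6$, $b>11/24$, and with $q=2$, $b>1/8$.

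*Proof.* By density it suffices to consider Schwartz functions.

(a) Cauchy–Schwarz in $\tau$ gives $|\widehat v(t,\xi)|^2\lesssim\int|m|^{3/2}|\widetilde v|^2d\tau$, which bounds $\|v(t)\|_{H^s}$. Cauchy–Schwarz in $\xi$ and Lemma 1 with $\beta=3/2$ give
$$
\langle\tau\rangle^{2\sigma_j(s)}\Big|\int e^{ix\xi}\xi^j\,\widetilde v(\tau,\xi)\,d\xi\Big|^2\lesssim\int\langle\xi\rangle^{2s}|m|^{3/2}|\widetilde v|^2\,d\xi .
$$
Integrating in $\tau$ bounds $\|\partial_x^jv(\cdot,x)\|_{H^{\sigma_j(s)}}$ uniformly in $x$.

(b) Since $|\arg m|<\pi/2$, we have $\operatorname{Re}m^{-2b}\ge\cos(\pi b)\,|m|^{-2b}$. By Plancherel, (3) and (A),
$$
\|F\|_{X^{0,-b}}^2\lesssim\Big|\iint (P^{-2b}F)\,\overline F\,dx\,dt\Big|\lesssim\int_{\mathbb R}\int_0^\infty r^{2b-\frac54}e^{-r}\,\|F(t-r)\|_{L^1}\|F(t)\|_{L^1}\,dr\,dt .
$$
The lower bound on $b$ says that $r^{2b-5/4}e^{-r}\in L^{q/2}(\mathbb R_+)$. By Young's inequality, the right side is at most $C\|F\|_{L^{q'}_tL^1_x}^2$. The second embedding follows from the first by duality. ∎

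## 4. The linear boundary problem

From now on $0\le s<1/2$.

**Lemma 3.** *For $j=0,1$ there is a linear operator $B_j$, bounded from $H^{\sigma_j(s)}(\mathbb R)$ to $Z^{s,b}$ for every $b<1/2$, such that $w=B_jh$ satisfies*
$$
Pw=0\ \text{ for }x\ne0,\qquad\quad \partial_x^lw(\cdot,0)=\delta_{jl}\,h\quad(l=0,1).
$$
*If $h$ vanishes for $t<0$, then $w(0,\cdot)=0$.*

*Proof.* **Construction.** Let $k=k(\tau)=e^{i\pi/8}(1+i\tau)^{1/4}$, with the principal branch. Then
$$0<\arg k<\pi/4,\qquad |k|^4=\langle\tau\rangle,\qquad m=i(\xi^4-k^4).$$
In particular, $e^{-k|x|}$ and $e^{ik|x|}$ both decay in $x$ and have modulus at most $1$. Put
$$
G_0=\frac{e^{-k|x|}-ie^{ik|x|}}{1-i},\qquad\quad G_1=\frac{\partial_xG_0}{ik^2}=\operatorname{sgn}(x)\,\frac{e^{ik|x|}-e^{-k|x|}}{(1+i)k}.
$$
Both functions are $C^1$ in $x$, and by inspection
$$
\partial_x^lG_j(\tau,0)=\delta_{jl},\qquad\quad|\partial_x^lG_j|\le2|k|^{l-j}=2\langle\tau\rangle^{\sigma_j(s)-\sigma_l(s)} .\tag{5}
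$$
For a Schwartz function $h$, define
$$
w(t,x)=B_jh(t,x)=\frac1{2\pi}\int e^{it\tau}G_j(\tau,x)\,\widehat h(\tau)\,d\tau .
$$
When $\operatorname{Re}z>0$, the Fourier transform of $e^{-z|x|}$ is $2z/(\xi^2+z^2)$. So the transform of $G_0$ in $x$ is
$$
\frac1{1-i}\Big(\frac{2k}{\xi^2+k^2}-\frac{2k}{\xi^2-k^2}\Big)=\frac{2(1-i)k^3}{m}.
$$
Consequently, for absolute constants $c_j$,
$$
\widetilde w(\tau,\xi)=\frac{(i\xi)^j\,\widehat p(\tau)}{m},\qquad\text{where}\quad p=c_j(1+\partial_t)^{(3-2j)/4}h .\tag{6}
$$
Thus $Pw=p(t)\,\delta^{(j)}(x)$, which vanishes for $x\ne0$. The function $p$ is Schwartz. Since $\sigma_j(s)+\sigma_j(-s)=(3-2j)/4$,
$$
\|p\|_{H^{-\sigma_j(-s)}}=|c_j|\,\|h\|_{H^{\sigma_j(s)}}.\tag{7}
$$

**Time traces.** By (5), $\partial_x^lw(\cdot,0)=\delta_{jl}h$ and $\|\partial_x^lw(\cdot,x)\|_{H^{\sigma_l(s)}}\le2\|h\|_{H^{\sigma_j(s)}}$. Continuity in $x$ follows by dominated convergence.

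**Bourgain norm.** Use (6), then Lemma 1 with $-s$ in place of $s$ and $\beta=2-2b>1$, and then (7):
$$
\|w\|_{X^{s,b}}^2\le\int|\widehat p(\tau)|^2\int\langle\xi\rangle^{2j+2s}|m|^{2b-2}\,d\xi\,d\tau\lesssim\|p\|_{H^{-\sigma_j(-s)}}^2\simeq\|h\|_{H^{\sigma_j(s)}}^2 .
$$

**Fixed time.** By (6), $\widehat w(t,\xi)=(i\xi)^j\int_0^\infty e^{-r}e^{-ir\xi^4}p(t-r)\,dr$. For a Schwartz function $\phi$, Fubini's theorem gives
$$
\frac1{2\pi}\int\widehat w(t,\xi)\,\widehat\phi(\xi)\,d\xi=\int_{\mathbb R} p(t-r)\,\mathbf 1_+(r)\,\partial_x^jE\phi(r,0)\,dr .
$$
By (C), and by Lemma 2(a) and (4) at regularity $-s$,
$$\|\mathbf 1_+\,\partial_x^jE\phi(\cdot,0)\|_{H^{\sigma_j(-s)}}\lesssim\|\phi\|_{H^{-s}}.$$
Duality and (7) now give $\|w(t)\|_{H^s}\lesssim\|h\|_{H^{\sigma_j(s)}}$, uniformly in $t$. The operator $B_j$ commutes with time translations. Applying this bound to $h(\cdot+\varepsilon)-h$ therefore gives continuity in $t$.

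**Causality.** We have $p=c_j(1+\partial_t)(1+\partial_t)^{-(1+2j)/4}h$. If $h$ vanishes for $t<0$, then so does $p$, and the formula for $\widehat w(t,\xi)$ gives $w(0,\cdot)=0$.

All the assertions extend to $h\in H^{\sigma_j(s)}$ by density. For the last one, approximate $h$ by truncating smoothly and mollifying with a kernel supported in $\mathbb R_+$. ∎

**Proposition 4.** *Let $d\in D^s$, and let $F\in X^{s,-1/4}$ vanish for $t<0$. There is a function $u=\Lambda(d,F)$, linear in $(d,F)$, such that*
$$
\|u\|_{Z^{s,b}}\le C_{s,b}\big(\|d\|_{D^s}+\|F\|_{X^{s,-1/4}}\big)\qquad\text{for every }b<\tfrac12,
$$
*and*
$$
u_t+iu_{xxxx}=F\ \text{ in }(0,1)\times\mathbb R_+,\qquad u(0,\cdot)=u_0,\qquad\partial_x^ju(\cdot,0)=f_j\ \text{ on }(0,1).
$$

*Proof.* Fix $\chi\in C_c^\infty(\mathbb R_t)$ with $\chi=1$ on $[0,1]$. Set
$$
\begin{aligned}
v&=Eu_0+P^{-1}(\chi e^{-t}F),\\
h_j&=\mathbf 1_+\cdot\big(\chi e^{-t}f_j-\partial_x^jv(\cdot,0)\big),\\
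u&=\chi e^{t}\,(v+B_0h_0+B_1h_1).
\end{aligned}
$$
Let $M=\|d\|_{D^s}+\|F\|_{X^{s,-1/4}}$. By (4) and (B), $\|v\|_{X^{s,3/4}}\lesssim M$, so $\|v\|_{Z^{s,3/4}}\lesssim M$ by Lemma 2(a). Then $\|h_j\|_{H^{\sigma_j(s)}}\lesssim M$ by (C). Lemma 3 and (B) give the bound on $u$.

The function $P^{-1}(\chi e^{-t}F)$ is continuous in $t$ and vanishes for $t<0$. Hence $v(0,\cdot)=u_0$. Also $Pv=e^{-t}F$ for $0<t<1$. By Lemma 3, adding $B_0h_0+B_1h_1$ changes neither the initial value nor the equation in $x>0$, and it makes the two traces equal to $e^{-t}f_j$ on $(0,1)$. Multiplying by $\chi e^t$ finishes the proof. ∎

## 5. Existence and analyticity

Fix $b_0\in(11/24,1/2)$ and write $Z=Z^{s,b_0}$. By Lemma 2(b), $Z\subset L^\infty_tH^s_x\cap L^6_tL^\infty_x$. For $0<T\le1$, put
$$
N_T(u_1,u_2,u_3)=i\lambda\,\mathbf 1_{(0,T)}(t)\,u_1u_2\overline{u_3}.
$$
The product estimate (C) and Hölder's inequality in time, with $\frac12=\frac16+\frac16+\frac16$, give
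$$
\|N_T(u_1,u_2,u_3)\|_{X^{s,-1/4}}\lesssim\|N_T(u_1,u_2,u_3)\|_{L^2_tH^s_x}\lesssim|\lambda|\,T^{1/6}\prod_{n=1}^3\|u_n\|_Z .\tag{8}
$$

Consider the equation
$$
u=\Lambda\big(d,N_T(u,u,u)\big)=:Ad+Q(u,u,u)\tag{9}
$$
in $Z$. By Proposition 4 and (8), $A$ is linear and $Q$ is real-trilinear, with $\|A\|\le C$ and $\|Q\|\le C|\lambda|T^{1/6}$, where $C=C(s)$.

Let $\rho=2CR$. If $c_s$ is small, the value of $T$ in the theorem gives $3\rho^2\|Q\|\le1/2$. For $\|d\|_{D^s}<R$ and $\|u\|_Z\le\rho$, the right side of (9) then has norm at most $\rho/2+\rho/6<\rho$. Its derivative in $u$ has norm at most $1/2$. By the contraction principle, (9) has exactly one solution $u$ in this ball, and $u$ lies in its interior.

By Proposition 4, $u$ lies in $Z^{s,b}$ for every $b<1/2$. It satisfies the equation on $(0,T)\times\mathbb R_+$ and attains the data. The inequality
$$
\|u(t)\|_{L^3}^6\le\|u(t)\|_{L^2}^4\,\|u(t)\|_{L^\infty}^2\tag{10}
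$$
shows that $u\in L^6(0,T;L^3)$. In particular $|u|^2u$ is integrable, so $u$ is a solution in the sense of (2). This proves part 1.

The map $\Phi(d,u)=u-Ad-Q(u,u,u)$ is a continuous real polynomial. At the fixed point, $\|I-\partial_u\Phi\|\le1/2$, so $\partial_u\Phi$ is invertible. By (D), the map $d\mapsto u$ is real analytic into $Z$. For any $b<1/2$, the right side of (9) is a continuous polynomial from $D^s\times Z$ to $Z^{s,b}$. Hence $d\mapsto u$ is also analytic into $Z^{s,b}$. This proves part 2.

## 6. Uniqueness

In this section $0<T'\le 1$, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb R_+)$.

**Lemma 5.** *Suppose $z$ solves $z_t+iz_{xxxx}=F$ on $[0,T']$ with zero data, and that in addition $F\in L^1(0,T';L^2(\mathbb R_+))$. Then*
$$\|z(t)\|_2^2\le2\int_0^t\|F\|_2\,\|z\|_2\,dt'.$$

*Proof.* For $0\le t\le T'-\varepsilon$, let $z_\varepsilon(t)=\varepsilon^{-1}\int_t^{t+\varepsilon}z$, and define $F_\varepsilon$ in the same way. Then $z_\varepsilon$ is $C^1$ in $t$ with values in $L^2(\mathbb R_+)$. Subtracting (2) at time $t$ from (2) at time $t+\varepsilon$ gives
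$$
\partial_tz_\varepsilon+i\partial_x^4z_\varepsilon=F_\varepsilon,\qquad z_\varepsilon(t,0)=\partial_xz_\varepsilon(t,0)=0 .
$$
Thus $z_\varepsilon(t)$ and $\partial_x^4z_\varepsilon(t)$ lie in $L^2(\mathbb R_+)$, so $z_\varepsilon(t)\in H^4(\mathbb R_+)$. Two integrations by parts show that $\int_0^\infty(\partial_x^4z_\varepsilon)\overline{z_\varepsilon}\,dx=\|\partial_x^2z_\varepsilon\|_2^2$, which is real. Therefore
$$\frac d{dt}\|z_\varepsilon\|_2^2=2\operatorname{Re}\int_0^\infty F_\varepsilon\overline{z_\varepsilon}\,dx .$$
Integrate over $[0,t]$ with $t<T'$ and let $\varepsilon\to0$. On this interval $z_\varepsilon\to z$ in $C_tL^2_x$ and $F_\varepsilon\to F$ in $L^1_tL^2_x$. Since $z(0)=0$, the claim follows. It extends to $t=T'$ by continuity. ∎

*Proof of part 3.* Let $u\in L^6(0,T';L^3(\mathbb R_+))$ solve (1). Extend $F=i\lambda|u|^2u$ by zero to $\mathbb R^2$. Then $F\in L^2_tL^1_x\subset X^{0,-1/4}$ by Lemma 2(b). Proposition 4 with $s=0$ provides
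$$\Lambda(d,F)\in Z^{0,1/4}\subset L^2_tL^\infty_x .$$
The difference $u-\Lambda(d,F)$ solves the homogeneous equation with zero data, so it vanishes by Lemma 5. Hence $u\in L^2(0,T';L^\infty(\mathbb R_+))$.

Now let $u$ and $v$ be two such solutions with the same data. Lemma 5, applied to $u-v$, gives
$$
\|u(t)-v(t)\|_2^2\le C|\lambda|\int_0^t\big(\|u\|_\infty^2+\|v\|_\infty^2\big)\,\|u-v\|_2^2\,dt' .
$$
The factor in parentheses is integrable in time, so $u=v$ by Gronwall's inequality.

Finally, a solution in $X^{s,b}((0,T')\times\mathbb R_+)$ with $b>1/8$ lies in $L^2_tL^\infty_x$ by Lemma 2(b), and hence in $L^6_tL^3_x$ by (10). If $s\ge1/6$, the Sobolev embedding $H^s\subset L^3$ puts every solution in $C([0,T'];H^s(\mathbb R_+))$ in the same class. This completes the proof of the theorem. ∎
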